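# Removing the harmonic correction from causal skeleton discovery via nested conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constraint-based causal discovery assigns each possible edge the largest of several conditional independence p-values. Because the dependence among these edge p-values is unknown, the usual route to finite-sample false discovery rate (FDR) control divides the level by the Benjamini–Yekutieli harmonic factor, about $2\log d$ for $d$ variables. We show that this factor can be removed. If the search conditions on one variable beyond the parents, the number of false edges obeys a Poisson-type second moment bound. This gives a procedure that controls the FDR at every sample size for Gaussian and discrete networks with a known in-degree bound, without faithfulness or a known causal order. It keeps every Benjamini–Yekutieli discovery. When it reports at least $\log d$ edges, it is the Benjamini–Hochberg procedure at a level tending to the nominal one. In a sparse Gaussian model its number of true discoveries is optimal to first order, even against methods that know the order, while the harmonic correction loses a power of $\log d$.

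## 1 Introduction

We consider the problem of selecting edges of an unknown directed acyclic graph (DAG) on $d$ variables, from observational data, with control of the false discovery rate (Benjamini and Hochberg, 1995). There is one null hypothesis for each of the $m=\binom d2$ pairs of variables, stating that the pair is not adjacent.

Constraint-based methods such as the PC algorithm (Spirtes et al., 2000) test each pair for independence given many conditioning sets. The largest resulting p-value measures the evidence for the edge (Tsamardinos and Brown, 2008; Li and Wang, 2009). These maxima reuse the same data, and their joint law depends on the graph being estimated. They are therefore usually treated as arbitrarily dependent, and the level $\alpha$ is replaced by $\alpha/H_m$, where $H_m=\sum_{r\le m}1/r$ (Strobl et al., 2019; Averin et al., 2026). With a thousand variables, $H_m\approx13.7$.

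Can this correction be avoided in finite samples when the causal order is unknown? To our knowledge the question has not been answered. We answer it affirmatively.

### 1.1 A preview of the results

Assign each null pair to its later endpoint in the unknown order. If $N_j$ counts the false edges assigned to node $j$, the total number of false edges is $\sum_jN_j$. Revealing the variables in causal order gives this sum a martingale structure. The difficulty is that a single $N_j$ might be large, since one variable can correlate by chance with many similar predecessors.

Maximizing over conditioning sets already guards against this. Suppose two false edges $i$–$j$ and $k$–$j$ both survive. Then $k$ passed the test given the parents of $j$, and $i$ passed the test given those parents *and* $k$. The second test is valid conditionally on a sufficient statistic that determines the first, so the two error probabilities multiply. From this we obtain three results.

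1. **Finite-sample control.** Theorem 1 gives an FDR bound with no harmonic factor. The resulting procedure keeps all Benjamini–Yekutieli discoveries (Corollary 1). The uncorrected procedure is asymptotically valid whenever its number of discoveries diverges (Corollary 2).
2. **Standard tests and searches.** The bound covers partial correlation tests and exact contingency table tests, after arbitrary data-dependent screening. It also covers the unmodified PC algorithm on the event that no true edge is deleted.
3. **Optimal power.** In a sparse Gaussian model, which allows $d$ to far exceed the sample size, the procedure attains the optimal number of true discoveries, including the constant (Theorem 2).

**Outline.** Section 2 sets up the problem and recalls earlier guarantees. Section 3 presents the method. Sections 4 and 5 treat Gaussian and discrete networks, and Section 6 discusses limitations. Proofs are in Appendix A, and further literature is in Appendix B.

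## 2 Background

### 2.1 Edge p-values

We observe $n$ i.i.d. rows from a distribution that is Markov with respect to a DAG $G$ on $[d]$, with $d\ge3$. The data columns are $X_1,\dots,X_d$, and $\mathrm{pa}(j)$ is the parent set of $j$. For the analysis only, we label the nodes so that parents precede their children. Put $\mathcal F_j=\sigma(X_1,\dots,X_j)$. A pair $(i,j)$ is *null* if $i<j$ and $i\notin\mathrm{pa}(j)$.

Let $p_{ij|S}$ be the p-value of a test of independence between variables $i$ and $j$ given the variables in $S$, with $j$ as the response. A search runs some of these tests and returns an *edge p-value* $p_{ij}=p_{ji}$ for each pair. Discarded pairs receive the value $1$.

For a selected set $\mathcal R$ of pairs, the false discovery proportion (FDP) is the number of null pairs in $\mathcal R$ divided by $|\mathcal R|\vee1$. The FDR is its expectation. We write $V(t)$ for the number of null pairs with $p_{ij}\le t$.

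### 2.2 The BH procedure

The Benjamini–Hochberg procedure $\mathrm{BH}(q)$ finds the largest $r$ such that at least $r$ edge p-values are at most $qr/m$, and selects those $r$ pairs. We take $\mathrm{BH}(0)$ to be empty. The Benjamini–Yekutieli (BY) procedure is $\mathrm{BH}(\alpha/H_m)$. Its FDR is at most $\alpha$ whenever each null p-value is valid (Benjamini and Yekutieli, 2001).

**Earlier guarantees.** Li and Wang (2009) prove FDR control for a PC-type search in the large-sample limit. Armen and Tsamardinos (2014) and Strobl et al. (2019) apply BY to the PC p-values, assuming faithfulness and no Type II errors. The recent preprint *Copula e-values* (2026) obtains skeleton FDR control without faithfulness from e-values, again through an argument for arbitrary dependence. Our gain over these approaches comes from the joint behavior of the null tests.

## 3 Removing the correction via nested conditioning

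We need one property of the tests and one of the search.

**Definition 1 (Nested tests).** The tests are *nested* if there are $\mathcal F_j$-measurable statistics $T_{j,S}$ such that, whenever $\mathrm{pa}(j)\subseteq S\subseteq[j-1]$ and $i\in[j-1]\setminus S$:

- (a) $\mathbb P(p_{ij|S}\le t\mid\mathcal F_{j-1},T_{j,S})\le t$ for all $t\in[0,1]$;
- (b) both $p_{ij|S}$ and $T_{j,S}$ are functions of $(X_1,\dots,X_{j-1},T_{j,S\cup\{i\}})$.

In our examples, $T_{j,S}$ is the sufficient statistic for the regression of variable $j$ on $S$.

**Definition 2 (Adequate search).** Let $\mathcal A$ be the event that every null pair $(i,j)$ with $p_{ij}<1$ satisfies both of the following:

- $p_{ij}\ge p_{ij|\mathrm{pa}(j)}$;
- $p_{ij}\ge p_{ij|\mathrm{pa}(j)\cup\{k\}}$ for every other null pair $(k,j)$ with $p_{kj}<1$.

The search is *adequate* if $\mathbb P(\mathcal A)=1$.

Section 3.1 gives adequate searches that do not know the parents. The selection rule is as follows.

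> **Algorithm 1.**
> **Input:** edge p-values, levels $\alpha_1\in(0,1)$ and $\alpha_0\in[0,\alpha_1]$, and a list size $r_0\in[m]$.
> **Output:** $\mathrm{BH}(\alpha_1)$ if it contains at least $r_0$ pairs, and $\mathrm{BH}(\alpha_0)$ otherwise.

For $y\ge1$ and $0<\mu\le m$, define
$$
h(y)=\frac{(y-2)^2-1}{2}+\log y,\qquad \kappa=\frac{4}{3(d-1)},\qquad B(\mu)=\frac1\mu+\kappa\log\frac m\mu .
$$
We have $h(1)=0$ and $h'(y)=(y-1)^2/y$, so $h$ is increasing and convex on $[1,\infty)$. Put $\gamma(\mu)=h^{-1}(B(\mu))$. This quantity replaces $H_m$, and it tends to $1$ as $\mu$ and $d$ grow.

**Theorem 1.** *If the tests are nested, the output of Algorithm 1 satisfies*
$$
\mathbb E[\mathrm{FDP}\cdot\mathbf 1_{\mathcal A}]\le \alpha_1\gamma(\alpha_1r_0)+6\alpha_0\log(1/\alpha_1). \tag{1}
$$
*Moreover, for every $\mu_0\in(0,m]$ and $y>1$,*
$$
\mathbb P\big(\mathcal A\cap\{V(t)\ge y\,mt\text{ for some }t\in[\mu_0/m,1)\}\big)\le B(\mu_0)/h(y). \tag{2}
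$$

The proof, in Appendix A.1, combines the squared excess of the false edge count over all thresholds into one statistic with small mean. It assumes nothing about the p-values of true edges, so faithfulness plays no role.

As an example, take $d=1000$, $\alpha_1=0.046$, $r_0=87$ and $\alpha_0=0$. Then $B(\alpha_1r_0)<0.266<h(2.14)$, so the bound (1) is below $0.1$. For the same guarantee, BY runs at level $0.0073$.

The fallback level $\alpha_0$ lets us keep all BY discoveries. For a target $\alpha\in(0,1)$, the *default procedure* takes $\alpha_0=\alpha/H_m$ and $r_0=\lceil\log d\rceil$. It takes $\alpha_1$ to be the largest number in $[\alpha_0,\alpha]$ for which the right side of (1) is at most $\alpha$. If there is none, it takes $\alpha_1=\alpha_0$.

**Corollary 1.** *With nested tests and an adequate search, the default procedure has FDR at most $\alpha$ for all $n$ and $d$. Its output contains that of BY applied to the same p-values. For fixed $\alpha$, its level satisfies $\alpha_1\to\alpha$ as $d\to\infty$.*

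**Corollary 2.** *With nested tests and an adequate search, $\mathcal R=\mathrm{BH}(\alpha)$ satisfies*
$$
\mathrm{FDR}\le\alpha\gamma(\alpha r_0)+\mathbb P(0<|\mathcal R|<r_0)\qquad\text{for every }r_0\in[m].
$$
*Hence $\limsup\mathrm{FDR}\le\alpha$ along any sequence of problems in which $|\mathcal R|\to\infty$ in probability. With no condition on $|\mathcal R|$, we have $\mathrm{FDR}\le6\alpha\log\{e/(6\alpha)\}$ for $\alpha\le1/6$.*

Both corollaries are proved in Appendix A.2.

### 3.1 Implementing the search

Suppose that every node has at most $s$ parents. The *screened search* begins with any candidate graph $C$, which may be computed from the same data. Pairs outside $C$ receive p-value $1$. For $\{i,j\}\in C$, it maximizes $p_{ij|S}$ over both choices of the response $j$ and over all $S\subseteq[d]\setminus\{i,j\}$ of the form
$$
S=S'\quad\text{or}\quad S=S'\cup\{k\},\qquad |S'|\le s,\quad\{k,j\}\in C .
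$$
If $C$ has maximum degree $\Delta$, this takes $O(|C|\Delta d^s)$ tests. If $C$ is complete, it is the usual exhaustive search of depth $s+1$. The denominator in BH remains $m$ after screening.

For the PC algorithm run to completion, a surviving edge receives the largest p-value computed for it. The response in each test is the endpoint whose neighbors supply the conditioning set.

**Proposition 1.** *If $G$ has in-degree at most $s$, the screened search is adequate. For the PC algorithm and any $G$, the event $\mathcal A$ contains the event that no true edge is deleted.*

Thus, for PC with nested tests, the FDR of Algorithm 1 exceeds the bound (1) by at most the probability of deleting a true edge. No additional tests are required.

Searching all conditioning sets needs no degree bound and gives a stronger conclusion.

**Proposition 2.** *Suppose the tests are nested and each $p_{ij}$ is the maximum over both responses and all conditioning sets. Then, on an enlarged probability space, the null edge p-values are bounded below by independent uniform variables.*

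In this case the Simes (1986) inequality holds for the null pairs. The procedures of Hochberg (1988) and Hommel (1988) therefore control the familywise error rate. Both propositions are proved in Appendix A.3.

## 4 Example: Gaussian structural equations

Suppose that
$$
X_j=\sum_{i\in\mathrm{pa}(j)}\beta_{ij}X_i+\varepsilon_j,
$$
where the $\varepsilon_j\sim N(0,v_jI_n)$ are independent. The coefficients and the variances $v_j>0$ are arbitrary. Unknown means can be projected out, which replaces $n$ by $n-1$.

Let $p_{ij|S}$ be the two-sided $t$-test p-value for the sample partial correlation, with $n-|S|-1$ degrees of freedom. Set it to $1$ if $n<|S|+2$.

**Proposition 3.** *These tests are nested, with $T_{j,S}=(X_S^\top X_j,\|X_j\|^2)$.*

The proof is in Appendix A.4. No eigenvalue or signal strength condition is needed, and $d$ may exceed $n$.

### 4.1 Optimal power

We study a regime in which many edges can be detected, but only a vanishing fraction of all edges. Fix $\nu>1$ and $\tau\in(0,1)$ with $\nu(1+\tau)^2<8\tau$. Let $d\to\infty$ with $n/(\log d)^3\to\infty$, and put
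$$
\theta=d^{-\nu},\qquad a=\sqrt{2\tau\log(1/\theta)},\qquad\beta=a/\sqrt n .
$$
Independently across nodes, $j$ takes each $i<j$ as its only parent with probability $\theta$, and otherwise has no parent. The coefficient is $\sigma_j\beta$ for an independent uniform sign $\sigma_j$, and $v_j=1$.

Let $\bar\Phi$ be the standard normal tail function, and define
$$
\lambda=\frac{1-\tau}{2\tau},\qquad\omega=\frac{2\lambda}{1+\lambda},\qquad K=m\theta\,\bar\Phi(\lambda a),\qquad N^*=K\Big(\frac{\alpha}{\omega(1-\alpha)}\Big)^{\lambda}.
$$
Here $K=d^{\,2-\nu(1+\tau)^2/(4\tau)+o(1)}$ grows polynomially. Write $\mathrm{TP}$ for the number of true edges selected.

**Theorem 2.** *Fix $\alpha,\epsilon\in(0,1)$ and $s\ge1$.*

1. *The default procedure, with the exhaustive search of depth $s+1$, satisfies $\mathbb P(\mathrm{TP}\ge(1-\epsilon)N^*)\to1$.*
2. *Every procedure with FDR at most $\alpha$ in this model satisfies $\limsup\mathbb P(\mathrm{TP}\ge(1+\epsilon)N^*)<1$. This holds even if it knows the causal order, $\theta$ and $\beta$.*
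3. *BY, with an exhaustive search of any fixed depth, has $\mathrm{TP}=O_{\mathbb P}\big(N^*(\log d)^{-\lambda}\big)$.*

The proof is in Appendix A.5. In this model, finite-sample validity over all Gaussian DAGs of in-degree at most $s$ costs nothing to first order. The harmonic correction loses all but a vanishing fraction of the attainable discoveries.

## 5 Example: discrete Bayesian networks

Suppose that each variable takes finitely many values, with arbitrary conditional distributions. Choose any test statistic that is a function of the contingency table of $(X_S,X_i,X_j)$, such as the $G^2$ or Mantel–Haenszel statistic. Let $p_{ij|S}$ be its exact p-value under permutations of $X_j$ within the strata of $X_S$.

**Proposition 4.** *These tests are nested, with $T_{j,S}$ the contingency table of $(X_S,X_j)$.*

The proof is in Appendix A.4. The results of Section 3 therefore hold with no lower bound on cell counts or cell probabilities.

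## 6 Discussion

Conditioning on a rival neighbor is ordinarily a way to remove indirect associations. We have shown that it also limits how false edges can cluster, and that this suffices to remove the harmonic correction.

The guarantees concern adjacency, not orientation, and they assume that there are no hidden confounders. The screened search needs an in-degree bound and takes time exponential in it. The constant $6$ in (1) is not optimized, and the default procedure improves on BY only for large $d$. At moderate $d$, a smaller $\alpha_0$ is more useful. We have not determined whether uncorrected BH has FDR at most $\alpha$ when it reports only a few edges.

## A Technical proofs

### A.1 Proof of Theorem 1

Let $D_j=[j-1]\setminus\mathrm{pa}(j)$. For $t\in[0,1]$, let $N_j(t)$ be the largest size of a set $I\subseteq D_j$ such that
$$
p_{ij|\mathrm{pa}(j)}\le t\ \text{ for all } i\in I,\qquad p_{ij|\mathrm{pa}(j)\cup\{k\}}\le t\ \text{ for all distinct } i,k\in I.
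$$
This variable is $\mathcal F_j$-measurable and does not depend on the search. Put $U(\mu)=\sum_jN_j(\mu/m)$ for $\mu\in[0,m]$. The process $U$ is nondecreasing, integer valued and at most $m$.

On $\mathcal A$ and for $t<1$, the set $\{i\in D_j:p_{ij}\le t\}$ is a permitted choice of $I$. Hence
$$
V(t)\le U(mt)\qquad\text{on }\mathcal A,\text{ for all }t<1. \tag{3}
$$

**Lemma A.1.** *For $0<\mu\le m$, we have $\mathbb E(U(\mu)-\mu)_+^2\le\mu+\kappa\mu^2$.*

*Proof.* Put $t=\mu/m$ and $N_j=N_j(t)$. By definition,
$$
N_j\le\sum_{i\in D_j}\mathbf 1\{p_{ij|\mathrm{pa}(j)}\le t\},
$$
$$
N_j(N_j-1)\le\sum_{\substack{i,k\in D_j\\ i\ne k}}\mathbf 1\{p_{kj|\mathrm{pa}(j)}\le t\}\,\mathbf 1\{p_{ij|\mathrm{pa}(j)\cup\{k\}}\le t\}.
$$
Condition one term of the second sum on $\mathcal F_{j-1}$ and $T_{j,\mathrm{pa}(j)\cup\{k\}}$. Its first factor is then fixed by Definition 1(b). Its second factor has mean at most $t$ by Definition 1(a). Applying (a) again, to the first factor, bounds the mean of the term given $\mathcal F_{j-1}$ by $t^2$. Therefore
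$$
\mathbb E[N_j\mid\mathcal F_{j-1}]\le(j-1)t,\qquad\mathbb E[N_j^2\mid\mathcal F_{j-1}]\le(j-1)t+(j-1)^2t^2 .
$$
The conditional means sum to at most $\mu$, so
$$
(U(\mu)-\mu)_+\le\Big|\sum_j\big(N_j-\mathbb E[N_j\mid\mathcal F_{j-1}]\big)\Big|.
$$
Martingale differences are orthogonal. The second moment of the right side is thus at most
$$
\mu+t^2\sum_j(j-1)^2=\mu+\frac{2d-1}{3m}\mu^2\le\mu+\kappa\mu^2.\qquad\square
$$

Next define
$$
Y(\mu_0)=1\vee\sup_{\mu_0\le\mu\le m}\frac{U(\mu)}\mu,\qquad M=\sup_{0<\mu\le m}\frac{U(\mu)}\mu .
$$

**Lemma A.2.** *For $0<\mu_0\le m$, we have $\mathbb E\,h(Y(\mu_0))\le B(\mu_0)$ and $\mathbb E\,Y(\mu_0)\le\gamma(\mu_0)$. For all $y>0$, we have $\mathbb P(M>y)\le6/y$.*

*Proof.* Let
$$
W=\int_{\mu_0}^m(U(x)-x)_+^2\,x^{-3}\,dx .
$$
Lemma A.1 gives $\mathbb EW\le B(\mu_0)$. Suppose that $U(\mu)=y\mu$ with $y>1$ and $\mu\ge\mu_0$. Then $y\mu\le m$, and monotonicity of $U$ gives
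$$
W\ge\int_\mu^{y\mu}(y\mu-x)^2x^{-3}\,dx=\int_1^y(y-v)^2v^{-3}\,dv=h(y).
$$
Thus $h(Y(\mu_0))\le W$, which proves the first claim. The second follows from Jensen's inequality.

For the last claim we may assume $y>6$. If $M>y$, then $U(\mu)>y\mu$ for some $\mu>0$, and so $U(\mu)\ge1$. At $\mu'=\mu\vee(1/y)$ we then have $U(\mu')\ge y\mu'$. Hence $Y(1/y)\ge y$, and Markov's inequality gives
$$
\mathbb P(M>y)\le\frac{y+\kappa\log m+\kappa\log y}{h(y)} .
$$
For $d\ge3$ we have $\kappa\le2/3$. Also $\kappa\log m\le1$, because $\binom d2\le e^{3(d-1)/4}$ by induction on $d$. The numerator is therefore at most $3y/2$. Finally, $h(6)>9$ and $h'(y)\ge y/2$ for $y\ge6$, so $h(y)\ge y^2/4$. $\square$

Inequality (2) follows from (3), Lemma A.2 and Markov's inequality.

For (1), work on $\mathcal A$. If $\mathrm{BH}(q)$ selects $r\ge1$ pairs, then (3) bounds its FDP by $U(qr)/r$. The first branch of Algorithm 1 therefore has FDP at most $\alpha_1Y(\alpha_1r_0)$. The second has FDP at most $1\wedge\alpha_0M$. Since $Y\ge1$, in both cases
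$$
\mathrm{FDP}\le\alpha_1Y(\alpha_1r_0)+\big((1\wedge\alpha_0M)-\alpha_1\big)_+ .
$$
The first term has mean at most $\alpha_1\gamma(\alpha_1r_0)$. The second has mean
$$
\int_{\alpha_1}^1\mathbb P(\alpha_0M>x)\,dx\le6\alpha_0\log(1/\alpha_1).\qquad\square
$$

### A.2 Proofs of Corollaries 1 and 2

*Corollary 1.* If a feasible $\alpha_1$ exists, a largest one exists by continuity, and Theorem 1 applies. Otherwise the procedure is BY. It is valid because each null edge p-value is at least the valid p-value $p_{ij|\mathrm{pa}(j)}$. Containment follows from $\mathrm{BH}(\alpha_0)\subseteq\mathrm{BH}(\alpha_1)$.

For fixed $q\in(0,\alpha)$, we have $B(qr_0)\to0$ and $\alpha_0\to0$ as $d\to\infty$. The right side of (1) at $\alpha_1=q$ then tends to $q$, so $q$ is eventually feasible. Hence $\alpha_1\to\alpha$.

*Corollary 2.* When $|\mathcal R|\ge r_0$, the FDP is at most $\alpha Y(\alpha r_0)$. This gives the first bound. If $|\mathcal R|\to\infty$ in probability, then $d\to\infty$, so $\limsup\mathrm{FDR}\le\alpha h^{-1}(1/(\alpha r_0))$ for each fixed $r_0$. Now let $r_0\to\infty$. The last bound follows from
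$$
\mathrm{FDR}\le\mathbb E[1\wedge\alpha M]\le\int_0^1\Big(1\wedge\frac{6\alpha}{x}\Big)dx.\qquad\square
$$

### A.3 Proofs of Propositions 1 and 2

*Proposition 1.* In the screened search, every pair with p-value below $1$ lies in $C$. Taking $S'=\mathrm{pa}(j)$ shows that all tests required by Definition 2 are run.

In PC, adjacency sets only shrink. A surviving edge $i$–$j$ has therefore been tested given every subset of the other final neighbors of $j$. If no true edge is deleted and $(i,j)$ is null, these subsets include $\mathrm{pa}(j)$. They also include $\mathrm{pa}(j)\cup\{k\}$ for every other surviving null pair $(k,j)$. $\square$

*Proposition 2.* Order the null pairs $(i,j)$ first by $j$ and then by $i$. Put $S_{ij}=\mathrm{pa}(j)\cup[i-1]$ and $Q_{ij}=p_{ij|S_{ij}}$, so that $Q_{ij}\le p_{ij}$.

By repeated use of Definition 1(b), all earlier $Q$'s are measurable with respect to $\mathcal F_{j-1}$ and $T_{j,S_{ij}}$. Let $F_{ij}$ be the conditional distribution function of $Q_{ij}$ given the earlier $Q$'s. Definition 1(a) then gives $F_{ij}(t)\le t$.

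With auxiliary independent uniforms $u_{ij}$, form
$$
(1-u_{ij})F_{ij}(Q_{ij}-)+u_{ij}F_{ij}(Q_{ij}).
$$
Each of these variables is uniform conditionally on the earlier ones, so they are independent uniforms. Each is at most $F_{ij}(Q_{ij})\le Q_{ij}$. $\square$

### A.4 Proofs of Propositions 3 and 4

Fix $\mathrm{pa}(j)\subseteq S\subseteq[j-1]$ and $i\in[j-1]\setminus S$, and condition on $\mathcal F_{j-1}$.

*Proposition 3.* The statistic $T_{j,S}$ is a subvector of $T_{j,S\cup\{i\}}$. The p-value is a function of the Gram matrix of $(X_S,X_i,X_j)$. This proves (b).

For (a), we may assume $n\ge|S|+2$, so that $(X_S,X_i)$ has full column rank almost surely. The vector $X_j$ is a spherical Gaussian with mean in the span of $X_S$. Its projection on that span, the norm of its residual, and the direction of its residual are therefore independent. The direction is uniform on the unit sphere of the orthogonal complement. Now $T_{j,S}$ depends only on the first two quantities, while the partial correlation depends only on the third. So $p_{ij|S}$ is uniform given $T_{j,S}$. $\square$

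*Proposition 4.* The entries of $X_j$ are conditionally independent, and are identically distributed within each stratum of $X_S$. Given $T_{j,S}$, the column $X_j$ is thus uniform over its within-stratum rearrangements. This proves (a).

The table $T_{j,S\cup\{i\}}$ determines its margin $T_{j,S}$, the observed statistic, and the permutation distribution of that statistic. This proves (b). $\square$

### A.5 Proof of Theorem 2

Let $E$ be the set of true edges and put $\eta=\sqrt{\log d/n}$. Our assumptions give $\beta\asymp\eta$ and $a^2\eta\to0$. We will use the identity
$$
(1+2\lambda)a^2/2=\log(1/\theta). \tag{4}
$$

**Step 1: Reduction to normal scores.** For every graph in the model, the variances lie in $[1,(1-\beta^2)^{-1}]$. The covariances are at most $\beta/(1-\beta^2)$ in absolute value. Let $\mathcal G_j\in\mathcal F_j$ be the event
$$
\max_{i,k\le j}\big|X_i^\top X_k/n-\mathbf 1\{i=k\}\big|\le C_0\eta .
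$$
For a large constant $C_0$, Bernstein's inequality and a union bound give $\mathbb P(\mathcal G_d)\to1$.

For $e=(i,j)$ with $i<j$, put
$$
\xi_e=\sigma_jX_i^\top\varepsilon_j/\|X_i\|,\qquad\zeta_e=\xi_e+a\mathbf 1\{e\in E\}.
$$
Given the graph, the signs and $\mathcal F_{j-1}$, the variable $\xi_e$ is standard normal. On $\mathcal G_d$, uniformly in $e$,
$$
\sigma_jX_i^\top X_j/\sqrt n=\zeta_e+O(a\eta),\qquad\zeta_e=O(a). \tag{5}
$$

On the same event, the Schur complement formula shows that every sample partial correlation of bounded order equals $X_i^\top X_j/n+O(\eta^2)$. Its absolute $t$-statistic is therefore $|\zeta_e|+O(a\eta)$. The ratio of Student and normal tails tends to $1$ uniformly for arguments of size $O(a)=o(n^{1/4})$. Since $a^2\eta\to0$, the exhaustive search of any fixed depth satisfies
$$
p_e=(1+o(1))\,2\bar\Phi(|\zeta_e|)\qquad\text{on }\mathcal G_d,\text{ uniformly in }e. \tag{6}
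$$

**Step 2: Counting large scores.** Define
$$
x_e=a\{|\zeta_e|-(1+\lambda)a\},\qquad t(x)=2\bar\Phi\big((1+\lambda)a+x/a\big),
$$
so that $2\bar\Phi(|\zeta_e|)=t(x_e)$.

Let $F$ be the distribution function of $2\bar\Phi(|Z+a|)$ for standard normal $Z$. Its density at $2\bar\Phi(z)$ is $e^{-a^2/2}\cosh(az)$, so $F$ is concave. Mills' ratio and (4) give, for $x=o(a)$,
$$
m\theta F(t(x))\sim Ke^{-\lambda x},\qquad m\,t(x)\sim\omega Ke^{-(1+\lambda)x}. \tag{7}
$$
We claim that for each fixed $x$, in probability,
$$
\frac{\#\{e\in E:x_e\ge x\}}K\to e^{-\lambda x},\qquad\frac{\#\{e\notin E:x_e\ge x\}}K\to\omega e^{-(1+\lambda)x}. \tag{8}
$$

Each node has at most one parent. Given the graph and signs, the variables $\xi_e$ with $e\in E$ are therefore independent. Also $|E|/(m\theta)\to1$ in probability. The first limit now follows from binomial concentration and (7).

For the second limit, again condition on the graph and signs. Write $t=t(x)=2\bar\Phi(z)$, and let $L_j$ count the $i\in D_j$ with $|\xi_{ij}|\ge z$. Its mean given $\mathcal F_{j-1}$ is $|D_j|t$.

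On $\mathcal G_{j-1}$, any two of these normal variables have conditional correlation $r=O(\eta)$. Their joint density at $(u,v)$ is at most
$$
\frac{1}{2\pi\sqrt{1-r^2}}\exp\Big\{-\frac{u^2+v^2}{2(1+|r|)}\Big\}.
$$
Since $z^2\eta\to0$, both exceed $z$ in absolute value with probability $O(t^2)$. As in Lemma A.1, the martingale sum
$$
\sum_j\mathbf 1_{\mathcal G_{j-1}}(L_j-|D_j|t)
$$
has variance at most $mt+O(\kappa m^2t^2)=o(K^2)$. On $\mathcal G_d$ all the indicators equal $1$, and $\sum_j|D_j|\sim m$. This proves (8).

Define $x_*$ by $\omega e^{-x_*}=\alpha/(1-\alpha)$. Then $N^*=Ke^{-\lambda x_*}$.

**Step 3: Part 1.** Fix $x>x_*$. For all sufficiently small $\delta>0$,
$$
\omega e^{-(1+\lambda)x}<\alpha\big\{e^{-\lambda(x+\delta)}+\omega e^{-(1+\lambda)(x+\delta)}\big\}.
$$
By (6) and (7), on $\mathcal G_d$ and for large $d$, every pair with $x_e\ge x+\delta$ has $p_e\le t(x)$.

Let $r=\#\{e:p_e\le t(x)\}$. By (7), (8) and $\alpha_1\to\alpha$, with probability tending to $1$ we have $t(x)\le\alpha_1r/m$ and $r\ge r_0$. The default procedure then selects all these pairs. Hence
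$$
\mathrm{TP}\ge(1+o_{\mathbb P}(1))Ke^{-\lambda(x+\delta)}.
$$
Taking $x+\delta$ close to $x_*$ proves part 1.

**Step 4: Part 2.** Both the prior and the likelihood factor over nodes, so the parent choices remain independent given the data. Let $\pi_e$ be the posterior probability that $e=(i,j)$ is an edge. Comparing this choice with the choice of no parent gives
$$
\frac{\pi_e}{1-\pi_e}\le\frac{\theta}{1-d\theta}\cosh(\beta X_i^\top X_j)\,e^{-\beta^2\|X_i\|^2/2}.
$$
By (4) and (5), on $\mathcal G_d$ this is at most $(1+o(1))e^{x_e}/2+o(1)$, uniformly in $e$.

Define $\rho$ by $\rho/(1-\rho)=e^{x_*}/2$. Since $\omega<2$, we have $\rho<1-\alpha$. Put
$$
c=1-\frac\rho{1-\alpha}\in(0,1),\qquad g(\pi)=\Big(1-\frac\rho\pi\Big)_+,\qquad f(x)=(1-\rho-2\rho e^{-x})_+ .
$$
Fix $\delta>0$. If $g(\pi_e)>0$, the posterior odds exceed the constant $e^{x_*}/2$. On $\mathcal G_d$ and for large $d$, they are then at most $e^{x_e+\delta}/2$. Consequently $g(\pi_e)\le f(x_e+\delta)$ for every $e$.

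The function $f$ is bounded and continuous, and it vanishes below $x_*$. So (8) yields
$$
\frac1K\sum_{e\in E}f(x_e+\delta)\to e^{\lambda\delta}\int_{x_*}^\infty f(x)\lambda e^{-\lambda x}\,dx=e^{\lambda\delta}\,c\,e^{-\lambda x_*}
$$
in probability. As $\delta$ is arbitrary, $\sum_{e\in E}g(\pi_e)\le(c+o_{\mathbb P}(1))N^*$.

Given the data, $\sum_{e\in E}g(\pi_e)$ is a sum over nodes of independent $[0,1]$-valued variables. Its conditional mean is $Q=\sum_e(\pi_e-\rho)_+$, and its conditional variance is at most $Q$. Since $N^*\to\infty$, Chebyshev's inequality gives
$$
Q\le(c+o_{\mathbb P}(1))N^*.
$$

Now let $\mathcal R$ be any selected set, and condition also on any independent randomization it uses. Its $\mathrm{TP}$ has conditional mean $\sum_{e\in\mathcal R}\pi_e\le\rho|\mathcal R|+Q$ and conditional variance at most $|\mathcal R|$. On the event $\mathrm{TP}\ge(1+\epsilon)N^*$ we have $|\mathcal R|\ge N^*$, and therefore
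$$
\mathrm{TP}\le(\rho+o_{\mathbb P}(1))|\mathcal R|+\frac c{1+\epsilon}\mathrm{TP}.
$$
On that event, $\mathrm{FDP}\ge\alpha'-o_{\mathbb P}(1)$, where
$$
\alpha'=1-\frac{\rho}{1-c/(1+\epsilon)}>1-\frac\rho{1-c}=\alpha .
$$
FDR control now forces $\limsup\mathbb P(\mathrm{TP}\ge(1+\epsilon)N^*)\le\alpha/\alpha'<1$.

**Step 5: Part 3.** Let $q=\alpha/H_m$. Suppose BY selects $r\ge1$ pairs, and put $\hat t=qr/m$.

By (6), its p-values agree up to a factor $1+o(1)$ with those of the depth-two search, which is adequate. By (3), it thus makes at most $2qMr$ false discoveries on $\mathcal G_d$. Lemma A.2 gives $M=O_{\mathbb P}(1)$, and $q\to0$. Hence, outside an event of vanishing probability,
$$
m\hat t=qr\le2q\,\mathrm{TP}.
$$

Daniels (1945) shows that the empirical distribution function $\hat F$ of independent uniforms satisfies $\mathbb P(\sup_u\hat F(u)/u\ge y)\le1/y$. Apply this to the variables $F(t(x_e))$ with $e\in E$. Together with (6) and the concavity of $F$, it gives
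$$
\mathrm{TP}\le O_{\mathbb P}(1)\,m\theta F(\hat t). \tag{9}
$$
Combining the last two displays yields $\hat t\le O_{\mathbb P}(q)\,\theta F(\hat t)$.

The ratio $F(t)/t$ is nonincreasing, and (7) gives $\theta F(t(x))/t(x)\sim e^x/\omega$ for $x=o(a)$. Since $\log(1/q)=O(\log\log d)=o(a)$, it follows that
$$
\hat t\le t\big(\log(1/q)-C_1\big)
$$
with limiting probability arbitrarily close to $1$ when the constant $C_1$ is large. Substituting in (9) and using (7), we obtain
$$
\mathrm{TP}=O_{\mathbb P}(Kq^\lambda)=O_{\mathbb P}\big(N^*(\log d)^{-\lambda}\big).\qquad\square
$$

## B Related literature

**Sources of the ingredients.** The independence of successive tests of nested hypotheses is classical (Hogg, 1961). Wang et al. (2023) use the independence of nodewise p-values along a true causal order to build confidence sets for that order. Dwork et al. (2021) bound the FDR on the event of many discoveries when the null p-values are independent, and the minimum list size in Algorithm 1 follows that idea. Passing from a tail bound on $M$ to an FDR bound is the linking argument of Su (2018). Katsevich and Ramdas (2020) give simultaneous bounds like (2) under independence. The step added here is Lemma A.1 together with (3), which makes such arguments available for edge p-values produced by an adaptive search in an unknown order.

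**Other approaches.** Drton and Perlman (2007) treat error control for Gaussian DAGs with a known order. Fithian and Lei (2022) avoid the harmonic factor in several models, including undirected Gaussian graphical models, by conditioning on a sufficient statistic for each null. Their method calibrates thresholds against the resulting conditional law. Here the relevant statistics depend on the unknown parent sets, and they are used only in the proof. For other recent work on false positives in causal discovery, see Jahn et al. (2026).
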